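\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\title{REGULAR CLOSED SETS AND PERIODIC PATHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{exx}{Example}
\newenvironment{example}{\begin{exx}\rm}{\end{exx}}
\newcommand{\qed}{\hfill \rule{1ex}{1ex}}
\newenvironment{proof}{{\bf Proof}: }{\qed\medskip}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\newcommand{\A}{{\cal A}}
\newcommand{\X}{{\cal X}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\U}{{\cal U}}
\newcommand{\R}{{\cal R}}
\renewcommand{\L}{{\cal L}}
\renewcommand{\S}{{\cal S}}
\newcommand{\Grid}{\mathrm{Grid}}

\begin{document}
\maketitle

\begin{abstract}
Albert, Atkinson and Ru\v{s}kuc proved that the finitely based closed subsets of their sets $\Omega_k$ have rational generating functions. The finitely based closed sets $\X$ for which this remains true of all the wreath products $\X\wr\Omega_k$ are determined. They are the sets of bounded path-width, and also the sets that contain neither a symmetry of $\A(231)$ nor the grid class of a periodic path. An algorithm is given that decides these conditions from the basis.
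\end{abstract}

\section{Introduction}

Suppose that a device rearranges its input and needs only a bounded record of what it has done so far. Then we may hope to write its outputs as the words of a regular language, and so to count them. Albert, Atkinson and Ru\v{s}kuc \cite{AAR} did this for two infinite families of devices. In this paper we ask where their conclusion stops being true. We find the structures that are responsible, and show that their presence can be decided.

We keep to the terminology of \cite{AAR}. A permutation \emph{involves} the patterns of its subsequences and \emph{avoids} all other permutations. A set is \emph{closed} if it contains everything involved in its members. Its \emph{basis} consists of the minimal permutations outside it, and $\A(B)$ denotes the set of permutations avoiding every member of $B$. In the closed set $\Omega_k$ each term is followed by fewer than $k$ smaller terms, so these numbers encode $\Omega_k$ over a finite alphabet (the \emph{rank encoding}). The main theorem of \cite{AAR} is that the regular closed subsets of $\Omega_k$ are those with regular bases. Consequently a closed subset with a regular basis, and in particular one with a finite basis, has a rational generating function. Rationality is also proved there for closed subsets of the sets ${\cal W}_\phi$, whose members are concatenations of a fixed number of monotone segments.

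Other families have been found since. The insertion encoding extends the rank encoding, and one can decide from a finite basis whether it is regular \cite{ALR,VatIns}. Geometric grid classes extend the sets ${\cal W}_\phi$ \cite{AABRV}, and their generating functions are computable \cite{Bra}. Finitely based proper closed subsets of $\A(321)$ have rational generating functions \cite{ABRV}. Brignall and Opler \cite{BO} have announced the same for all finitely based sets of upper growth rate below $(3+\sqrt5)/2$. These are all sufficient conditions for rationality.

To state a necessary and sufficient condition we need two more notions. The \emph{path-width} of a permutation, defined by Jel\'{\i}nek, Opler and Pek\'arek \cite{JOP1}, is the least $t$ for which its points can be listed so that every initial segment occupies at most $t$ intervals of positions and at most $t$ intervals of values. It is bounded on $\Omega_k$ (list by position) and on ${\cal W}_\phi$ (list by value). The \emph{wreath product} $\X\wr\Y$ \cite{AS} consists of the permutations obtained from members of $\X$ by replacing points with intervals whose patterns lie in $\Y$. Its path-width is at most the sum of those of $\X$ and $\Y$. The theorem of \cite{AAR} concerns $\X\wr\Omega_k$ where $\X=\{1\}$.

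Our main result, Theorem \ref{main}, is that the following conditions on a finitely based closed set $\X$ are equivalent and decidable.
\begin{itemize}
\item For every $k$, all finitely based closed subsets of $\X\wr\Omega_k$ have rational generating functions.
\item $\X$ has bounded path-width.
\item $\X$ contains none of the \emph{Catalan sets} $\A(132)$, $\A(213)$, $\A(231)$, $\A(312)$, and no grid class whose cells form an infinite periodic path.
\end{itemize}

The step from bounded path-width to rationality is the short one. It follows the method of \cite{AAR} and is taken in Section \ref{bounded}. The substance of the paper is the converse. Grid classes of long paths are known to force large width \cite{JOP1,JOP2}. In Section \ref{unbounded} we prove that, apart from the Catalan sets, nothing else forces large path-width, and that a finite basis cannot admit long paths without admitting a periodic one. In Section \ref{periodic} we obtain an irrational generating function from any periodic path. The final section says what remains open.

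We end the introduction with the results that will be quoted.
\begin{enumerate}
\item A language is regular if and only if it is definable in monadic second-order logic (MSO), and the translation is effective \cite{Buc}.
\item For each $w$ there is a computable finite list of multigraphs such that a multigraph has cutwidth at most $w$ if and only if it contains no immersion of a member of the list. This follows from the size bound in \cite[Theorem 1]{GPRTW}.
\item Let $\S_k\subseteq\Omega_k$ be the set of permutations of length at most $k$. If $\X$ is finitely based then so is $\X\wr\S_k$. This is a case of \cite[Theorem 1.1]{Bri}.
\item The proportion of permutations of length $n$ that are \emph{simple} (have no proper interval with more than one point) tends to $e^{-2}$ \cite{AAK}.
\end{enumerate}
We also use ultraproducts over a non-principal ultrafilter on $\mathbb N$. An object is \emph{internal} if it is an ultraproduct of objects in the factors. First-order statements transfer between the factors and the product. In particular, an internal property of integers that holds for all finite integers holds for some infinite one (\emph{overspill}).

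\section{Sets of bounded width}\label{bounded}

\subsection{Frames and their encodings}

A \emph{frame} has a linearly ordered set of \emph{columns}, a linearly ordered set of \emph{rows}, and a set of \emph{cells}. Each cell joins a column to a row and has a \emph{slope} $\pm1$. Columns and rows are both called \emph{lines}. We regard a frame as a bipartite multigraph with the lines as vertices and the cells as edges. A finite frame whose graph is a perfect matching is, if slopes are ignored, a permutation.

For a finite frame $F$, let $\Gamma(F)$ be its graph with an extra edge between every two consecutive columns and every two consecutive rows. Write $\partial S$ for the number of edges of $\Gamma(F)$ leaving a set $S$ of lines. The width of a listing of the lines is the largest value of $\partial$ on its initial segments. The \emph{width} of $F$ is the least width of a listing, that is, the cutwidth of $\Gamma(F)$.

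A permutation of path-width $t$ has width at most $4t+1$: list the column and then the row of each point in turn. One of width $w$ has path-width at most $2w+1$: list the points in the order in which their columns are listed. So the two parameters are bounded on the same sets. Deleting a point does not increase the width of a listing. Adding a point increases the width of a permutation by at most $5$, since its two lines can be listed first.

We encode a listing of width at most $w$ with one letter for each line. Keep the edges leaving the current initial segment in order of creation, taking edges created together in the order predecessor, successor, cells. The letter of a line says whether it is a column or a row, gives the ranks of the edges that end at it, and describes the edges that begin at it. The alphabet is finite, and a listed permutation has exactly one encoding. The set of encodings is MSO definable, and so are the edges of $\Gamma(F)$ and the two orders as relations between letters.

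Let $L_w(\X)$ be the set of encodings of all listings of width at most $w$ of members of $\X$. We call $\X$ \emph{regular} if every $L_w(\X)$ is regular. Finite sets and finitely based closed sets are regular, and their automata can be constructed. For subsets of $\Omega_k$ this agrees with regularity of the rank encoding, since ranks are definable and the listing by position has bounded width.

\subsection{Regularity results}

In order to count we select a lexicographically least encoding, as is done for geometric grid classes in \cite{AABRV,Bra}.

\begin{lemma}\label{canonical}
For each $w$ one can construct a regular language containing exactly one encoding of each permutation of width at most $w$.
\end{lemma}
\begin{proof}
Order the lines by taking the columns from left to right and then the rows from bottom to top. Call a non-empty set $S$ of lines \emph{extendable} if $\partial S\le w$ and the other lines can be added one at a time while keeping $\partial\le w$. A listing $v_1v_2\ldots$ of width at most $w$ is the least such listing if and only if no set $\{v_1,\ldots,v_{i-1},v_j\}$ with $j>i$ and $v_j<v_i$ is extendable. So it is enough to define extendability in MSO.

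Contract $S$ to a vertex $s$ and join $s$ to a new vertex $s'$ by $w$ parallel edges. If $S$ is extendable, the new graph has cutwidth at most $w$. Conversely, take a listing of it of width at most $w$, with $s'$ before $s$. Only the parallel edges can cross the gap just before $s$. As $\Gamma$ is connected the listing begins $s',s$, and so $S$ is extendable.

Thus extendability is the absence of finitely many immersions. An immersion is specified by finitely many vertices and sets of edges, and an edge of $\Gamma$ is named by the letter that creates it together with its place in that letter. This can be expressed in MSO.
\end{proof}

\begin{theorem}\label{regular}
A closed set is regular if and only if its basis is regular. A regular set $\X$ of width at most $w$ has a rational generating function, computable from an automaton for $L_w(\X)$.
\end{theorem}
\begin{proof}
Under an encoding write the encoding left after some points are deleted, with blanks under the deleted lines. The two-track words so obtained are MSO definable. Hence the encodings from which a deletion (or a non-trivial deletion) leads into a given regular language form a regular language. Let $B$ be the basis of $\X$. Then $L_w(\X)$ consists of the encodings from which no deletion leads into $L_w(B)$. Also $L_w(B)$ consists of the encodings outside $L_w(\X)$ from which no non-trivial deletion leads outside $L_w(\X)$. This proves the first statement. For the second, intersect $L_w(\X)$ with the language of Lemma \ref{canonical}. Each member of $\X$ of length $n$ then contributes one word of length $2n$.
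\end{proof}

\section{Sets of unbounded width}\label{unbounded}

Throughout this section $\X$ is a closed set whose basis elements have length at most $b$, where $b\ge2$.

Let $F$ be a frame without parallel cells. Widen its lines into disjoint strips, and put finitely many points into its cells so that each cell is monotone with its given slope. The resulting permutations form the \emph{grid class} $\Grid(F)$. An arbitrary frame is \emph{admissible} if $\Grid(H)\subseteq\X$ for every finite subframe $H$ that is a disjoint union of paths. It is enough to check those $H$ with at most $b$ cells.

A \emph{periodic path} is a frame whose graph is a two-way infinite path $\ldots v_{-1}v_0v_1\ldots$ and for which some shift $v_i\mapsto v_{i+s}$, $s>0$, preserves columns, rows, orders and slopes.

\begin{example}
Let the columns be $\cdots<v_0<v_2<\cdots$, let the rows be $\cdots<v_1<v_3<\cdots$, and let every slope be positive. This is a staircase of period $2$, and its grid class is $\A(321)$. A rectangular spiral is a periodic path of period $4$.
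\end{example}

We shall obtain periodic paths from the following condition.
\begin{itemize}
\item[$(*)$] There is an admissible cycle with more than $b$ cells or, for some $w$, there are arbitrarily long admissible paths of width at most $w$.
\end{itemize}

\begin{lemma}\label{pump}
If $(*)$ holds then $\Grid(P)\subseteq\X$ for some periodic path $P$.
\end{lemma}
\begin{proof}
Let $C$ be an admissible cycle with lines $u_i$, indexed modulo $n>b$. Any $b$ points miss a cell, so $\Grid(C)\subseteq\X$. We unwind $C$, much as in \cite{JOP1}. For $i\in\mathbb Z$ choose signs $\epsilon_i$ such that $\epsilon_{i-1}\epsilon_i$ is the slope of $u_{i-1}u_i$, and choose small positive numbers $t_i$ increasing with $i$. Put a line $v_i$ in the strip of $u_i$, at signed distance $\epsilon_it_i$ from its centre. The cells $v_{i-1}v_i$ that fall in one cell of $C$ form a monotone sequence with the slope of that cell, and we give them that slope. This path has period $2n$ and its grid class lies in $\Grid(C)$.

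In the second case the encodings of admissible paths of width at most $w$ form an infinite regular language. It therefore contains $xy^nz$ for all $n$, for some non-empty $y$. Replace $y$ by a power that is idempotent in a finite monoid recognising the formulas for the orders and cells. For $1<i,j<n$, the relations between given letters of the $i$th and $j$th copies of $y$ now depend only on $j-i$, and are the same for all $j-i\ge2$. They define a shift-invariant frame on $\mathbb Z\times\{1,\ldots,|y|\}$, every finite part of which lies in one of the paths. So this frame is admissible, has no cycle, and has degrees at most $2$. The middle copies of $y$ span $n|y|-O(1)$ cells, so every degree is exactly $2$. Any component contains two lines with the same second coordinate. It is therefore fixed by a non-trivial shift, and is a periodic path.
\end{proof}

\subsection{Gradings}

A \emph{$(d,h)$-grading} of a frame colours the cells with $d$ colours, so that cells on a common line have different colours. It also assigns to each pair $e,f$ of cells of one colour, equal or not, a number $\lambda(e,f)=\lambda(f,e)\in\{0,\ldots,h\}$. For cells of one colour we require:
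\begin{itemize}
\item[(G1)] if $f$ lies weakly between $e$ and $g$, by columns or by rows, then $\lambda(e,g)=\min(\lambda(e,f),\lambda(f,g))$;
\item[(G2)] distinct cells $e,f$ form an increasing pair if and only if $\lambda(e,f)$ is even, and $e$ has positive slope if and only if $\lambda(e,e)$ is even.
\end{itemize}
The \emph{level} of $e$ is $\lambda(e)=\lambda(e,e)$. By (G1), $\lambda(e,f)\le\lambda(e)$. The next proof uses gridding and splitting arguments of the kind found in \cite{VatSmall,JV}.

\begin{lemma}\label{grading}
If $\X$ contains no Catalan set then there are $d,h$ such that every member of $\X$, with suitable slopes, has a $(d,h)$-grading.
\end{lemma}
\begin{proof}
Call a set \emph{shallow} if its members can be partitioned into boundedly many subsequences, each built from points by boundedly many rounds of sums $\oplus$ and skew sums $\ominus$ with any number of summands. A shallow set is graded as follows. Give each subsequence a colour and a construction tree, with sums at even depths, skew sums at odd depths, and all leaves at depth $h$. Let $\lambda$ be the depth of the lowest common ancestor. Shallowness is preserved by finite unions, by merging boundedly many members, and by forming all sums of members.

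We show, by induction on total length, that $\A(\alpha_1,\ldots,\alpha_4)$ is shallow whenever the $\alpha_i$ are taken one from each Catalan set. We may assume that each has length at least $2$, and so is a sum or a skew sum. Let $\pi$ avoid them all.

Suppose first that one of them is $\sigma\oplus\sigma'$ and another is $\tau\ominus\tau'$. Call a subsequence of $\pi$ \emph{full} if it involves all of $\sigma,\sigma',\tau,\tau'$, and \emph{double} if it has two full parts, one wholly below the other. The subsequences that are not full form a shallow set, by induction. A subsequence that is not double is the union of at most one point and two parts that are not full: cut it at the value where its lower part first becomes full. No double subsequence lies wholly to the left of another, for comparing their dividing values would give $\sigma\oplus\sigma'$ or $\tau\ominus\tau'$. Cutting by position in the same way, $\pi$ is the union of at most one point and two parts that are not double. This settles the first case.

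Otherwise, by symmetry, all four are skew sums. The one avoiding $231$ is then $1\ominus\sigma$, and the one avoiding $312$ is $\tau\ominus1$. We may assume that $\pi$ is sum indecomposable. Let $M_1$ consist of its first point and all lower points. Let $M_{2i}$ consist of the unused points to the left of some point of $M_{2i-1}$, and $M_{2i+1}$ of the unused points below some point of $M_{2i}$. The used points form an initial segment by value after each odd step, and by position after each even step. Hence the $M_i$ exhaust $\pi$, which is a merge of $M_1\oplus M_3\oplus\cdots$ and $M_2\oplus M_4\oplus\cdots$. Apart from the first point of $\pi$, the odd parts avoid $\sigma$ and the even parts avoid $\tau$. Induction again applies.
\end{proof}

From now on $d,h$ are fixed, and `graded' refers to them. In a graded frame a walk is determined by its first line $v$ and its word $\omega$ of colours. If the walk exists we write $v\omega$ for its last line. The \emph{$R$-ball} at $v$ consists of the lines and cells on such walks of length at most $R$. Let $\Phi_R(v)$ be the number of pairs of words $(\omega,\omega')$, of lengths at most $R$, for which $v\omega$ and $v\omega'$ exist and are equal, plus the sum of $h-\lambda(e)$ over all non-empty walks of length at most $R$ from $v$, where $e$ is the last cell of the walk. For fixed $R$ this integer is bounded.

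A \emph{morphism} is a map of lines and cells that preserves incidence and colours and does not raise levels. An \emph{exact} morphism is a bijective one that preserves levels.

\begin{lemma}\label{potential}
If $f$ is a morphism defined on the $R$-ball at $v$ then $\Phi_R(v)\le\Phi_R(f(v))$, and equality implies that $f$ is exact between the two $R$-balls. Consequently, a morphism $G^*\to G$ between connected graded frames with at most $R$ lines is exact if $\max_{G^*}\Phi_R\ge\max_G\Phi_R$.
\end{lemma}
\begin{proof}
Each contribution to $\Phi_R(v)$ is matched by one at least as large to $\Phi_R(f(v))$. Equality means that the same walks exist, with the same coincidences and the same levels. For the last statement choose $v$ to maximise $\Phi_R$ on $G^*$.
\end{proof}

\subsection{The derived frame}

We now describe an infinite graded frame $F$ on a large scale. The construction was suggested by the decompositions of monadically dependent structures in \cite{BL,DMT}, but uses nothing from them.

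A \emph{thread} is an infinite strictly monotone sequence of columns or of rows. Two threads are equivalent if they have the same direction and each eventually passes every term of the other. The equivalence classes are called \emph{ends}. A \emph{neighbourhood} of an end is the convex hull of one of its threads. Inside it, `before' and `beyond' refer to the direction of the thread. A sequence \emph{tends to} an end if it eventually lies in each neighbourhood. Distinct ends have disjoint neighbourhoods, so the column ends are linearly ordered, as are the row ends.

The \emph{derived frame} $F'$ has the ends as its lines. It has one cell of colour $c$ joining $u$ to $v$ whenever some sequence of cells of colour $c$ has columns tending to $u$ and rows tending to $v$. The slope is positive if $u$ and $v$ have the same direction.

\begin{lemma}\label{derived}
$F'$ is graded, the level of a cell $E$ being the value of $\lambda$ on any sequence that tends to $E$ and has $\lambda$ constant on distinct pairs. For any finite set $V$ of ends there are neighbourhoods $J_v^0\supseteq J_v^1\supseteq\cdots$, shrinking to $v\in V$, such that:
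\begin{itemize}
\item[\rm(i)] the $J_v^0$ are disjoint;
\item[\rm(ii)] every cell on a line of $J_v^0$ has the colour of a cell $E$ at $v$, and $\lambda\ge\lambda(E)$ on all pairs of such cells of that colour;
\item[\rm(iii)] if $E$ joins $u,v\in V$, then a cell of its colour with one line in $J_u^{i+1}$ has its other line in $J_v^i$.
\end{itemize}
If every finite matching in $F$ is a member of $\X$, then $F'$ is admissible.
\end{lemma}
\begin{proof}
Suppose that the colour $c$ occurs in every neighbourhood of a column end $u$, and consider only cells of this colour. By Ramsey's theorem there are cells $e_1,e_2,\ldots$ whose columns form a thread of $u$ and for which $\lambda(e_i,e_j)=m$ whenever $i\ne j$. By (G2) their rows form a thread, of an end $v$ say. By (G1), $\lambda\ge m$ throughout the hull of their columns. If the column of $f$ is between those of $e_i$ and $e_{i+1}$, then $\lambda(e_{i-1},f)=\lambda(f,e_{i+2})=m$, so the row of $f$ is between those of $e_{i-1}$ and $e_{i+2}$. The same holds with rows and columns interchanged. Thus $u$ lies on just one cell $E$ of colour $c$, and $m$ is the least value of $\lambda$ near $u$. We put $\lambda(E)=m$, and (i)--(iii) follow.

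Fix such a sequence for every cell of $F'$. For distinct cells $E,\tilde E$ of one colour let $\lambda(E,\tilde E)$ be the limit of $\lambda(e_i,\tilde e_i)$ along the ultrafilter. Then (G1) and (G2) for distinct cells are inherited. For large $i$ one of $e_{i\pm1}$ lies between $e_i$ and $\tilde e_i$, so $\lambda(E,\tilde E)\le\lambda(E)$. This gives the remaining cases of (G1). The slope of $E$ is positive exactly when $m$ is even.

Finally let $H\subseteq F'$ be a finite union of disjoint paths, and let $\sigma\in\Grid(H)$. Order the points in each strip in the direction of its end. The orders of adjacent strips agree on their common cell. Working along each path, we can therefore extend them all to one order on the points of $\sigma$. In this order choose for each point a cell of $F$ from the appropriate sequence, with its lines in the sets $J_v^0$ and beyond all lines chosen there earlier. These cells form a matching with pattern $\sigma$.
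\end{proof}

If $Q$ is a subframe of $F$ then $Q'$ is a subframe of $F'$, with the same colours and levels.

\subsection{From large width to long paths}

\begin{proposition}\label{sweep}
Let $F$ be an ultraproduct of finite graded frames. If the components of $F'$ have at most $\kappa$ lines, for some finite $\kappa$, then $F$ has finite width.
\end{proposition}
\begin{proof}
\step{A measure of size}
In a finite frame let $\mu(Z)$ be the least $w$ for which there are sets of lines $\emptyset=S_0,S_1,\ldots,S_t\supseteq Z$ with $|S_i\setminus S_{i-1}|\le1$ and $\partial S_i\le w$. Then $\mu$ is monotone, and is at most $d+2$ on single lines. It is subadditive, since one sequence can be run after another while the last set of the first is retained. We need two further facts.

First, the width is at most the value of $\mu$ on the set of all lines. This is the argument of Bienstock and Seymour \cite{BS}. Among the witnessing sequences minimise $\sum\partial S_i$ and then $\sum|S_i|$. Since $S_i$ could be replaced by $S_{i-1}\cup S_i$, we have $\partial(S_{i-1}\cup S_i)\ge\partial S_i$. Submodularity gives $\partial(S_{i-1}\cap S_i)\le\partial S_{i-1}$. Since $S_{i-1}$ could be replaced by the intersection, $S_{i-1}\subseteq S_i$.

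Second, let $\emptyset=U_0,U_1,\ldots,U_t$ be any sets of lines. Let $Z_i$ consist of $U_i\setminus U_{i-1}$ and both endpoints of every edge leaving $U_i$. Then
\begin{equation}\label{sweepeq}
\mu(U_t)\le2\max_i\mu(Z_i).
\end{equation}
Indeed, let $w$ be the maximum, let $A_i\supseteq Z_i$ end a witnessing sequence for $Z_i$, and let $A_0=\emptyset$. An edge leaving $U_i\cup A_i$ must leave $A_i$, so $\partial(U_i\cup A_i)\le w$. To pass from $U_{i-1}\cup A_{i-1}$ to $U_i\cup A_i$, run the sequence for $A_i$ while retaining the former set, and then discard the surplus.

Now pass to $F$, and call an internal set \emph{large} if $\mu$ is infinite on it. Call an end \emph{heavy} if each of its neighbourhoods contains a large set. A large set of columns or rows splits into two consecutive large parts: cut where $\mu$ first reaches half its value. Splitting the second part repeatedly, and choosing a line from each first part, we see that \emph{every large set contains a thread of a heavy end}.

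\step{A minimal component}
Suppose that the width is infinite, so that heavy ends exist. Among the components of $F'$ with a heavy end choose $G$ to minimise $\max_G\Phi_\kappa$. Let $r\in G$ be heavy, and apply Lemma \ref{derived} to the lines of $G$. Suppose that a heavy end $u^*$ has a thread in some $J_u^\kappa$. By (ii) and (iii), each line of its component $G^*$ has a thread in some $J_v^1$, and sending it to $v$ defines a morphism $G^*\to G$. This is exact, by Lemma \ref{potential}. We write $v^*$ and $E^*$ for the preimages of $v$ and $E$.

Take a spanning tree of $G$ rooted at $r$, and a large interval $[p_0,p_1)$ with $p_0,p_1\in J_r^{2\kappa+1}$. For $p\in[p_0,p_1]$ we define thresholds $\theta_v(p)\in J_v^{\kappa+1}$, beginning with $\theta_r(p)=p$. Let the tree cell $E$, of level $m$, lead from $u$ to its child $v$. On the cells of $F$ of its colour, the relation `$e=f$ or $\lambda(e,f)>m$' is an equivalence whose classes are convex in both orders, by (G1). Call the leftmost cell of each class a \emph{leader}. Leaders occur in every neighbourhood of $u$. Take the first leader at or beyond $\theta_u(p)$, and let $\theta_v(p)$ be its other line. Distinct leaders in $J_u^0$ have $\lambda=m$, so they occur in the same order towards $u$ as towards $v$. Hence every $\theta_v$ is internal and weakly monotone.

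Let $G^*$ be as above. We claim that, for each $p$,
\begin{equation}\label{sides}
\mbox{every $v^*$ is before $\theta_v(p)$, or every $v^*$ is beyond $\theta_v(p)$.}
\end{equation}
For a tree cell $E$ as above, $E^*$ also has level $m$. It is therefore a limit of cells from distinct classes, and so a limit of their leaders. A leader is before $\theta_u(p)$ if and only if it is before $\theta_v(p)$. The claim follows by moving along the tree.

\step{The sweep}
Put $U_p=\bigcup_v[\theta_v(p_0),\theta_v(p))$ and form the sets $Z_p$ as in (\ref{sweepeq}). Let $p^-$ be the line just before $p$. If $[\theta_v(p^-),\theta_v(p))$ were large it would contain a thread of a heavy end. Then (\ref{sides}) would put $r^*$ between $p^-$ and $p$, which is impossible.

Only finitely many edges between consecutive lines leave $U_p$. A cell leaving $U_p$ has exactly one of its lines before the threshold, either at $p_0$ or at $p$. If the lines of these cells formed a large set, then a large subset would lie in one $J_u^\kappa$ and belong to cells of one colour, all crossing the same thresholds in the same way. A heavy end of this subset and its neighbour of that colour would contradict (\ref{sides}).

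So no $Z_p$ is large. The family is internal, so $\max_p\mu(Z_p)$ is attained and is finite. By (\ref{sweepeq}) the set $U_{p_1}\supseteq[p_0,p_1)$ is not large, a contradiction.
\end{proof}

\subsection{From long paths to periodic paths}

Let $P$ be an ultraproduct of finite graded paths whose lengths tend to infinity, with lines $p_1,p_2,\ldots$. Take distinct indices $n_1,n_2,\ldots$. After passing to a subsequence we may suppose that, for every $j\in\mathbb Z$, the lines $p_{n_i+j}$ eventually form a thread and the cells $p_{n_i+j}p_{n_i+j+1}$ eventually have one colour. Their limits form a two-way infinite walk in $P'$. We call the subframe covered by such a walk a \emph{trace}. Every line of $P'$ lies on a trace.

\begin{lemma}\label{trace}
If the traces of $P$ have bounded size then $P$ has an infinite internal subpath of finite width.
\end{lemma}
\begin{proof}
Let $\kappa$ bound their numbers of lines, and choose a trace $G$ to minimise $\max_G\Phi_\kappa$, computed within $G$. By Lemma \ref{derived}, for every finite $n$ there is a subpath $Q$ with $n$ cells and a morphism $Q\to G$ with two properties: the preimage of each line is convex among the lines of $Q$, and $\lambda\ge\lambda(E)$ on pairs of cells with image $E$. By overspill there is an infinite such $Q$. The two properties show that the morphism induces one from $Q'$ to $G$. By Lemma \ref{potential} this is exact on every trace of $Q$. Cells on a common line have different colours, so no other cell of $Q'$ meets such a trace. Thus the components of $Q'$ are traces, and Proposition \ref{sweep} applies.
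\end{proof}

In the next proof we find a place where all strands of a long path that pass through run exactly parallel. There they can be cut and rejoined without creating a basis element.

\begin{proposition}\label{surgery}
If admissible graded frames contain arbitrarily long paths, then $(*)$ holds.
\end{proposition}
\begin{proof}
Suppose that $(*)$ fails. Then admissible graded frames have bounded degrees and no cycles longer than $b$. Hence their \emph{blocks} (maximal connected subgraphs without a cut vertex) have at most $\kappa$ lines, for some $\kappa$. Recall that a path joining two lines of a block stays in that block. A path passes through a sequence of blocks, and we call its endpoints and the lines where it changes block its \emph{joints}. Any $\kappa$ consecutive lines of the path include a joint, and every path with the same endpoints has the same joints. Put
\[\rho=\kappa+2b,\qquad R=\rho+\kappa.\]

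\step{Gates}
A \emph{gate} for a path in a frame is a set of lines, lying in one block, that meets every path with the same endpoints. Its \emph{value} is the maximum of $\Phi_R$ on it. Let $\Psi$ be the largest integer for which admissible graded frames contain arbitrarily long paths all of whose gates have value at least $\Psi$. Take an ultraproduct of such examples with lengths tending to infinity. This is an admissible graded frame $F$ with an internal path $P$.

As $(*)$ fails, no infinite subpath of $P$ has finite width. By Lemma \ref{trace} the traces of $P$ contain arbitrarily long paths. Now $F'$ is also admissible and graded, so every long enough path in $F'$ has a gate of value at most $\Psi$. Apply this to a middle portion, between joints, of a very long path $W$ in a trace. We obtain a gate $D$ for $W$, of value at most $\Psi$, at distance more than $\kappa$ from both endpoints of $W$.

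On the component of $F'$ containing $D$, define the \emph{height} of a line to be its distance from $D$. We take it with a minus sign in the component of $F'-D$ containing the first endpoint of $W$. Height changes by at most $1$ along a cell. Let $N$ be the finite connected subframe induced on the heights from $-\rho$ to $\rho$. Apply Lemma \ref{derived} to the lines within distance $R+\kappa$ of $N$. A line of $F$ in $J_v^0$ is said to be \emph{over} $v$, and is given the height of $v$. A cell is over $E$ if it has the colour of $E$ and its lines are over those of $E$. Write $I_v=J_v^{R+\kappa}$ for $v\in N$.

\step{Sheets}
A \emph{sheet} is a subframe of $F$ over $N$ whose projection to $N$ is exact. If $e$ is the cell of a sheet over $E$, and $f$ is another cell over $E$, then
\[\lambda(E)\le\lambda(e,f)\le\lambda(e)=\lambda(E).\]
So, by (G2), the lines of $f$ are both before or both beyond those of $e$. It follows that a connected subframe over $N$ is contained in a given sheet, or is wholly before it, or is wholly beyond it.

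We claim that \emph{a subpath $Q$ of $P$ that lies in the sets $I_v$, and reaches both heights $\pm\kappa$, is contained in a sheet.} Such a $Q$ contains joints of $P$ of both signs. So it contains consecutive joints $z,z'$, the first of negative and the second of non-negative height. The lines of height $0$ in their block meet every path from $z$ to $z'$, and so form a gate for $P$. One of them, $r^*$ say, therefore has $\Phi_R(r^*)\ge\Psi$. It lies over some $r\in D$, and $\Phi_R(r)\le\Psi$. By Lemma \ref{derived} projection is a morphism on the $R$-ball at $r^*$, and by Lemma \ref{potential} it is exact. The $R$-ball at $r$ contains $N$, so $r^*$ lies in a sheet. The union of $Q$ and the block is connected, lies over $N$ and contains $r^*$. So it is contained in this sheet, as claimed.

The walk defining our trace visits both endpoints of $W$, so a finite portion of it runs between heights $-\kappa$ and $\kappa$ within $N$. Subpaths of $P$ tend to this portion. Hence there are sheets $T_1,T_2,\ldots$, each beyond the last and tending to $N$, each containing a subpath of $P$ that reaches both heights $\pm\kappa$.

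Consider the subframes over $N$ formed by at most $b$ cells. They fall into finitely many \emph{types} under isomorphisms that preserve orders, slopes and projection. By passing to a subsequence of the sheets we may assume that
\begin{equation}\label{types}
\mbox{a type occurring beyond $T_1$ occurs between $T_i$ and $T_{i+1}$ for every $i$.}
\end{equation}
Here and below `between' is strict. We may also assume that $T_1$ lies in the sets $I_v$, and that no endpoint of $P$ lies over $N$ beyond $T_1$.

\step{Passages}
The \emph{zone} is the internal set of lines over $N$ between $T_1$ and $T_9$. A cell can leave it only from height $\pm\rho$. A \emph{passage} is a maximal subpath of $P$ in the zone. It is \emph{low} if both its endpoints have height $-\rho$, \emph{high} if both have height $\rho$, and \emph{crossing} otherwise.

By the claim, every crossing passage lies in a sheet. A low passage cannot reach height $\kappa$. If it did, it would lie in a sheet, and so project to a path in $F'$ that leaves $D$, goes to distance $\kappa$, and returns to $D$. This is impossible because $D$ lies in a block. Similarly a high passage cannot reach height $-\kappa$. In particular each of $T_2,T_3,T_4$ contains a crossing passage.

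Take three crossing passages that are consecutive along $P$. Reversing $P$ if necessary, we have one of two cases.
\begin{enumerate}
\item Two consecutive ones, $A$ and then $Z$, both ascend. Let $S$ be the part of $P$ from the top of $A$ to the bottom of $Z$. Put $m=1$, $A_1=A$ and $Z_1=Z$.
\item The three, $A,B,Z$, ascend, descend and ascend. Let $S$ consist of the part of $P$ joining the tops of $A$ and $B$, and the part joining the bottoms of $B$ and $Z$. Put $m=2$, $\{A_1,A_2\}=\{A,B\}$ and $\{Z_1,Z_2\}=\{B,Z\}$, numbering each pair in the order of its sheets (arbitrarily if they coincide).
\end{enumerate}
Compare each low passage of $S$ with the sheets of the $Z_i$, counting a passage inside a sheet as before it. This divides the low passages into groups $\L_0,\ldots,\L_m$ which, over every line of $N$, occur in the order $\L_0,Z_1,\L_1,\ldots,Z_m,\L_m$. In the same way the high passages of $S$ occur in an order $\R_0,A_1,\R_1,\ldots,A_m,\R_m$.

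\step{The cycle}
For each $i\le m$ form a path in $N$ as follows. Follow the projection of $Z_i$ from its bottom to its first line in $D$. Move within the block of $D$ to the projection of $A_i$, at its line of $D$ nearest the top. Follow that projection to the top, and erase any loops. Let $C_i$ be a new copy of this path, with the slopes of $N$. Its lines and cells at heights $\le-\kappa$ are identified with those of $Z_i$, and at heights $\ge\kappa$ with those of $A_i$. Then $C=S\cup C_1\cup\cdots\cup C_m$ is an internal cycle with more than $b$ cells.

We make $C$ into a frame. Within the interval of the zone over each $v\in N$, arrange its lines in the order
\begin{equation}\label{order}
\L_0,\ \R_0,\ C_1,\ \L_1,\ \R_1,\ \ldots,\ C_m,\ \L_m,\ \R_m,
\end{equation}
keeping the order of $F$ inside each group. All other comparisons are as in $F$. There are no high passages at heights $\le-\kappa$ and no low ones at heights $\ge\kappa$, so at those heights nothing has changed.

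Let $H$ be formed by at most $b$ cells of $C$. It has at most $2b$ lines, so for some $j$ with $\kappa\le j\le\rho$ it has no zone line of height $\pm j$. Thus $H$ is the disjoint union of an inner part, on the zone lines of heights strictly between $-j$ and $j$, and an outer part. The outer part is a subframe of $F$. The inner part is divided by (\ref{order}) into at most eight pieces. Each piece has a type that occurs beyond $T_1$; for a piece of $C_i$ it occurs in $T_2$. By (\ref{types}) we can replace the $t$th piece by one of the same type between $T_t$ and $T_{t+1}$. The replacements and the outer part form a subframe of $F$ isomorphic to $H$. Hence $\Grid(H)\subseteq\X$.

By transfer there is a finite admissible cycle with more than $b$ cells, contrary to assumption.
\end{proof}

\begin{theorem}\label{structure}
A finitely based closed set $\X$ of unbounded path-width contains a Catalan set or satisfies $(*)$. In the latter case it contains $\Grid(P)$ for a periodic path $P$.
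\end{theorem}
\begin{proof}
Suppose that $\X$ contains no Catalan set. Using Lemma \ref{grading}, form an ultraproduct $F$ of graded members of $\X$ whose widths tend to infinity. By Lemma \ref{derived}, $F'$ is admissible and graded. By Proposition \ref{sweep} the sizes of its components are not bounded. Its degrees are at most $d$, so it contains arbitrarily long paths. Now apply Proposition \ref{surgery} and Lemma \ref{pump}.
\end{proof}

\section{Periodic path sets}\label{periodic}

Suppose now that $\X$ is finitely based, is not the set of all permutations, and contains $\Grid(P)$ for a periodic path $P$. We construct a finitely based closed subset of some $\X\wr\S_g$ with an irrational generating function. We cannot count all its members, so we arrange for the unwanted ones to cancel modulo $2$. This idea, and the use of simple permutations as labels, are due to Garrabrant and Pak \cite{GP}.

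\subsection{A family with an irrational generating function}

Let cell $i$ of $P$ join $v_{i-1}$ to $v_i$. Orient the strips so that the two orders on each cell agree. After doubling the period $s$, the orientations are periodic too. The words `ahead' and `behind' will refer to a second direction across the strip $v_i$, namely the direction from $v_i$ to $v_{i+s}$. It depends only on $i$ modulo $s$.

In cell $i$ place three \emph{markers} $\alpha_i,\beta_i,\gamma_i$, in this order. In the strip $v_i$ let $\alpha_i,\beta_i,\alpha_{i+1},\beta_{i+1}$ come first, in this order. They are followed by $\gamma_i$ and $\gamma_{i+1}$, arranged so that $\gamma_{i+1}$ is behind $\gamma_i$.

A \emph{configuration} occupies cells $1,\ldots,\ell$, where $\ell\in\{2s,3s,\ldots\}$. It consists of their markers and some \emph{plain} points, each cell being monotone with its slope. Each cell is declared \emph{open} or \emph{shut}, and two rules apply.
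\begin{enumerate}
\item The plain points of cell $i$ lie between $\beta_i$ and $\gamma_i$, except that an open cell may have one between $\alpha_i$ and $\beta_i$.
\item In the strip $v_i$, $1\le i<\ell$, the plain points of cell $i$ between $\beta_i$ and $\gamma_i$ come after $\alpha_{i+1}$, and after $\beta_{i+1}$ if cell $i+1$ is shut. No plain point lies between $\gamma_i$ and $\gamma_{i+1}$.
\end{enumerate}
The \emph{kind} of a marker is its letter together with its index modulo $s$. Its \emph{label} records its kind, whether its cell is open, and whether its cell is the first or the last. We regard a configuration as a permutation with some labelled points. Nothing is lost, since each plain point lies in the rectangle spanned by the markers of its cell.

\begin{lemma}\label{irrational}
Give plain points weight $x$ and markers weight $x^g$, where $g\ge1$. The generating function of the configurations is not rational modulo $2$.
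\end{lemma}
\begin{proof}
Fill the cells in the order $\ell,\ell-1,\ldots,1$. The plain points between $\beta_i$ and $\gamma_i$ go into gaps between consecutive points of cell $i+1$, and each creates one more gap for cell $i-1$. So a gap offered to cell $i$ has weight $u_i$, where $u_0=1$ and $u_i=1/(1-xu_{i-1})$. Cell $\ell$ is offered one gap. The markers $\beta_{i+1},\gamma_{i+1}$ offer one gap to cell $i$. Between $\alpha_{i+1}$ and $\beta_{i+1}$ there is no gap, or one, or two separated by a plain point. The configurations with $\ell$ cells therefore have total weight
\[f_\ell=x^{3g\ell}\,u_\ell\prod_{i=0}^{\ell-1}u_i(1+u_i+xu_i^2).\]
Write $u_i=q_{i-1}/q_i$, where $q_{-1}=q_0=1$ and $q_{i+1}=q_i-xq_{i-1}$. By induction $q_i^2-q_{i-1}q_{i+1}=x^{i+1}$ and $\deg q_i\le\lceil i/2\rceil$. Hence $1-u_i+xu_i^2=x^{i+1}/q_i^2$ and
\[f_\ell\equiv\prod_{i=1}^{\ell}\frac{x^{3g+i}}{q_{i-1}q_i}\pmod 2,\qquad \deg(q_{i-1}q_i)\le i.\]

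We finish as in Fourier's proof that $e$ is irrational. Work over $\mathbb F_2$, and put $n_\ell=\sum_{i=1}^\ell(3g+i)$ and $Q_\ell=\prod_{i=1}^\ell q_{i-1}q_i$. The sum of the terms up to $f_\ell$ is $M_\ell/Q_\ell$, where both polynomials have degree at most $n_\ell$. Suppose that the whole sum is a quotient $A/B$ of polynomials. Then $AQ_\ell-BM_\ell$ is non-zero, is divisible by $x^{n_{\ell+s}}$, and has degree at most $n_\ell+O(1)$. This is impossible for large $\ell$.
\end{proof}

\subsection{A local description of the family}

Adjacency of cells in a configuration is witnessed by a bounded pattern. To see this, let $z_0,\ldots,z_s$ be $\gamma$-markers with indices $t_0,\ldots,t_s$, where $t_{j+1}\equiv t_j+1$ modulo $s$. In the coordinate of the strip $v_{t_j}$, the marker $z_{j+1}$ is behind $z_j$ if and only if $t_{j+1}\le t_j+1$. In that of $v_{t_0}$, the marker $z_s$ is ahead of $z_0$ if and only if $t_s\ge t_0+s$. So these conditions all hold exactly when the indices are consecutive. As $\ell>s$, every pair $\gamma_t,\gamma_{t+1}$ belongs to such a sequence.

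Next suppose that $\alpha_t$ is behind $\gamma_t$ in $v_t$. Then it is the only marker of its kind that is behind $\gamma_t$ and, if $t>s$, ahead of $\gamma_{t-s}$. The alternative $t\le s$ is witnessed by a chain back to the first cell. The case where $\alpha_t$ is ahead of $\gamma_t$ is symmetric, and $\beta_t$ is treated in the same way.

Hence for $j=-1,0,1$ there is an existential formula $\nu_j(p,p')$, mentioning only markers, which in every configuration says that the index of $p'$ exceeds that of $p$ by $j$. In an arbitrary partly labelled permutation, call a marker $p$ \emph{satisfied} if for each letter and each $j$ there is a marker $p'$ of that letter with $\nu_j(p,p')$. Here $j=-1$ is omitted if $p$ is labelled first, and $j=1$ if it is labelled last. We call the passage from $p$ to $p'$ a \emph{move} by $j$.

A \emph{damaged} configuration is one in which some markers, possibly none, have been replaced by intervals of fewer than $g$ plain points.

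\begin{lemma}\label{local}
Let $K$ be sufficiently large. A partly labelled permutation $\sigma$ is a configuration if and only if it has a marker, all its markers are satisfied, and
\begin{itemize}
\item[\rm(U)] each of its labelled patterns with at most $K$ points occurs in a damaged configuration.
\end{itemize}
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, by (U), any universal statement about boundedly many markers that holds in all configurations holds in $\sigma$. So the result of a move is unique, and moves affect labels as they do in configurations. Also, two short sequences of moves from one marker end at the same marker if they have the same total and the same final letter. The markers therefore fall into triples, arranged in chains or cycles. There are no cycles, because $s$ forward moves carry a marker strictly ahead. Only one triple can be labelled first. So there is a single chain, which we number $1,\ldots,\ell$. Its labels are correct, and $\ell$ is a multiple of $s$ greater than $s$.

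Fix two kinds and a coordinate. In configurations, the order of markers of these kinds with indices $t,t'$ depends only on $t'-t$. It changes at most once as $t'-t$ increases, since each kind is monotone. In $\sigma$ the order is correct when $|t'-t|$ is bounded: apply (U) to the two markers and the witnesses of moves joining them. In particular each kind is monotone in $\sigma$. For larger differences the order is correct by transitivity if there is a change, and by (U) for the two markers alone if there is none. Thus the markers of $\sigma$ are placed as in a configuration.

Now take one or two plain points. For each kind and each coordinate, select the nearest markers of that kind on both sides of each point. Two such markers differ by $s$ in index. If one side has none, the marker on the other side is within $s$ cells of an end of the chain. Add all markers within $s$ cells of the selected ones, and witnesses for the moves among them. By (U) this bounded set embeds in a damaged configuration.

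The embedding preserves the differences of indices just mentioned. So the images of the selected markers are consecutive, or extreme, among the markers of their kind in the undamaged configuration. Hence the images of our plain points do not come from damaged markers, and are plain points of the undamaged configuration. The markers in the cell of such an image are nearest to it among their kinds. So they, and the markers of the adjacent cells, are images of consecutive triples of $\sigma$. It follows that our points lie in rectangles spanned by triples, are monotone there, and obey rules 1 and 2. All these conditions concern at most two plain points at a time, so $\sigma$ is a configuration.
\end{proof}

\subsection{Removing the labels}

\begin{proposition}\label{nonrational}
For some $g$ there is a finitely based closed subset of $\X\wr\S_g$ whose generating function is not rational.
\end{proposition}
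\begin{proof}
The proportion of permutations of length $g$ that lie in $\X$ tends to $0$, since a long random permutation almost surely involves a given basis element. So for some $g$ we can choose distinct simple permutations of length $g$ outside $\X$, one for each label and one for a starred copy of each label. Call them \emph{codes}. Let $K\ge g$ be large enough for Lemma \ref{local}, and at least the length of every basis element of $\X\wr\S_g$.

Let $\U$ consist of the partly labelled permutations that satisfy (U), with stars on any set of unsatisfied markers. Stars are ignored in (U) and in the definition of satisfaction. To \emph{expand} a member of $\U$, replace each marker by an interval whose pattern is its code. Let $\Y$ be the set of expansions.

The only copies of codes in an expansion are the inserted intervals. For any other copy, being simple, meets each of them at most once, and so by (U) its pattern occurs in a damaged configuration. There it meets each replacing interval at most once, and so it occurs in a member of $\Grid(P)\subseteq\X$, which is impossible. Hence expansion is one-to-one. Moreover, $\pi\in\Y$ if and only if the copies of codes in $\pi$ are disjoint intervals whose contraction to markers gives a member of $\U$. Any failure of this condition is witnessed by boundedly many points of $\pi$.

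Deleting a point from an expansion amounts to deleting a plain point, or to replacing a marker by an interval of $g-1$ plain points. Both operations preserve (U), and neither makes an unsatisfied marker satisfied. So $\Y$ is closed, and therefore finitely based. By (U), any $K$ points of an expansion form a member of $\X\wr\S_g$. So $\Y\subseteq\X\wr\S_g$. The subset $\Y_0$ of members of $\Y$ that avoid all codes is also closed and finitely based.

A partly labelled permutation that satisfies (U) and has $j$ unsatisfied markers gives $2^j$ members of $\Y$, all of the same length. By Lemma \ref{local}, the generating function of $\Y\setminus\Y_0$ is therefore congruent modulo $2$ to that of Lemma \ref{irrational}. A rational series with integer coefficients is rational modulo $2$. So at least one of $\Y$ and $\Y_0$ has an irrational generating function.
\end{proof}

\subsection{Rationality results}

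We can now drop the standing assumptions and assemble the main theorem.

\begin{theorem}\label{main}
The following are equivalent for a finitely based closed set $\X$:
\begin{itemize}
\item[\rm(i)] $\X$ has bounded path-width;
\item[\rm(ii)] for every $k$, every closed subset of $\X\wr\Omega_k$ with a regular basis has a rational generating function;
\item[\rm(iii)] for every $k$, every finitely based closed subset of $\X\wr\S_k$ has a rational generating function;
\item[\rm(iv)] $\X$ contains no Catalan set, and no set $\Grid(P)$ with $P$ a periodic path.
\end{itemize}
There is an algorithm which, given the basis of $\X$, decides whether these conditions hold and, if they do, computes the generating function of $\X$.
\end{theorem}
\begin{proof}
If (i) holds then $\X\wr\Omega_k$ has bounded path-width, and Theorem \ref{regular} gives (ii). Clearly (ii) implies (iii). A Catalan set is finitely based and has generating function $(1-\sqrt{1-4x})/2x$. Together with Proposition \ref{nonrational}, this shows that (iii) implies (iv). Finally (iv) implies (i) by Theorem \ref{structure}.

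By Theorem \ref{structure} and Lemma \ref{pump}, the conditions fail exactly when $\X$ contains a Catalan set or satisfies $(*)$. It contains a given Catalan set if and only if no basis element lies in that set, and we test this first. Then, for $w=1,2,\ldots$, we ask three questions.
\begin{enumerate}
\item Is there an admissible cycle with $b+w$ cells?
\item Are there infinitely many admissible paths of width at most $w$?
\item Does every member of $\X$ of width at most $w+5$ have width at most $w$?
\end{enumerate}
The first is a finite search. The second asks whether a known regular language is infinite. The third asks whether a known regular language is empty, since having width at most $w$ is MSO definable by excluded immersions. A positive answer to the first or second gives $(*)$. A positive answer to the third shows that all of $\X$ has width at most $w$, because a shortest exception would have width at most $w+5$. One of the answers is eventually positive. If it is the third, Theorem \ref{regular} supplies the generating function.
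\end{proof}

The next corollary says in what sense the theorem of \cite{AAR} cannot be extended further.

\begin{corollary}
Consider the families of finitely based closed sets with rational generating functions that are preserved by passing to finitely based closed subsets and by the operations $\X\mapsto\X\wr\S_k$. There is a largest such family. It consists of the finitely based closed sets of bounded path-width, and membership of it is decidable.
\end{corollary}
\begin{proof}
These sets form such a family, by Theorem \ref{regular} and \cite{Bri}. Every member of any such family satisfies (iii).
\end{proof}

\section{Final remarks}

Condition (iv) can often be checked without the algorithm. For instance, the growth rate of the grid class of a finite path is the square of the spectral radius of the path \cite{Bev}. So every set excluded in (iv) has growth rate at least $4$, and the sets considered in \cite{BO} satisfy (iv).

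We have not been able to remove the wreath product from (iii). That is, we do not know whether every finitely based closed set of unbounded path-width has a finitely based closed subset of its own with an irrational generating function. Theorem \ref{structure} reduces this question to sets containing the grid class of a periodic path. The difficulty is that such a set may have no spare patterns to serve as labels. Nor does Theorem \ref{main} decide whether the generating function of $\X$ alone is rational.

Finally, the proof that our algorithm halts uses ultraproducts and gives no explicit bound on its running time. It follows from the theorem that the path-width of $\X$, when finite, is bounded by a computable function of the length of its longest basis element. It would be interesting to know how fast this function must grow.

\end{document}
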